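# Unimodular module categories: necessity of exactness and a complete existence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yadav proved that an indecomposable exact module category over a finite tensor category $\mathcal C$ is unimodular exactly when a canonical functor to the Drinfeld center is Frobenius monoidal. We remove both hypotheses on the module category: the Frobenius monoidal property itself forces exactness. We then determine when such module categories exist, answering a question of Yadav. The only obstruction is a root of unity $\kappa(\mathcal C)$, which for a Hopf algebra is given by the pairing of the two distinguished grouplike elements. We also solve the pivotal and spherical existence problems.

## 1. Introduction

The field $\Bbbk$ is algebraically closed, of any characteristic, and $\mathcal C$ is a finite tensor category. Module categories are finite, left and nonzero. For a module category $\mathcal M$, let $\mathrm{Rex}_{\mathcal C}(\mathcal M)$ be the category of right exact module endofunctors. The monoidal functor
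$$\Psi:\mathcal Z(\mathcal C)\to \mathrm{Rex}_{\mathcal C}(\mathcal M),\qquad V\mapsto V\triangleright-,$$
has a right adjoint $\Psi^{\rm ra}$. Put $\mathcal C^*_{\mathcal M}=\mathrm{Rex}_{\mathcal C}(\mathcal M)^{\rm rev}$. The categories *Morita equivalent* to $\mathcal C$ are the $\mathcal C^*_{\mathcal M}$ with $\mathcal M$ indecomposable and exact.

Let $D$ be the distinguished invertible object of $\mathcal C$, and let $R_X:D\otimes X\to X^{****}\otimes D$ be the Radford isomorphism [ENO]. The category $\mathcal C$ is *unimodular* if $D\cong\mathbf 1$. An exact $\mathcal M$ is *unimodular* if $\mathcal C^*_{\mathcal M}$ is.

### Previously known results

Building on Shimizu [S1], Yadav [Y, Theorem A] proved that for **indecomposable exact** $\mathcal M$ the following are equivalent:

- $\mathcal M$ is unimodular;
- $\Psi^{\rm ra}(\mathrm{id})$ is a Frobenius algebra;
- $\Psi^{\rm ra}$ is Frobenius monoidal.

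Jaklitsch and Yadav [JY] placed this in a general theory of $\otimes$-Frobenius functors between finite tensor categories. In that theory the target of $\Psi$ must be rigid, so exactness is still assumed.

Yadav also showed that Taft algebras admit no unimodular module category [Y, Theorem E]. He asked for a characterization of the finite tensor categories that admit none [Y, §4.5]. The criteria of [S2], [FGJS] and [Y, Theorem D] test one given $\mathcal M$ at a time.

The best general statement on existence that I know is due to Shimizu and Yadav [SY, §1.1]. They show that indecomposable exact module categories correspond bijectively to Lagrangian algebras in $\mathcal Z(\mathcal C)$, and that unimodular ones correspond to Frobenius algebras. For pivotal $\mathcal C$, pivotal unimodular ones correspond to symmetric Frobenius algebras. This turns the question into an existence problem for algebras in $\mathcal Z(\mathcal C)$.

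### New results

**Theorem 1.** *Let $\mathcal M$ be any finite module category, not assumed exact or indecomposable. The following are equivalent.*

- (a) *$\mathcal M$ is exact and unimodular.*
- (b) *$\Psi^{\rm ra}$ admits a Frobenius monoidal structure.*
- (c) *$\Psi^{\rm ra}$ is also left adjoint to $\Psi$.*
- (d) *There are isomorphisms $\Psi^{\rm ra}(Q^{\rm la})\cong\Psi^{\rm ra}(Q)^*$, natural in exact module endofunctors $Q$. Here $Q^{\rm la}$ is the left adjoint of $Q$.*

In (b), no compatibility with the adjunction is required. The condition that $\Psi^{\rm ra}(\mathrm{id})$ be a Frobenius algebra cannot be added to this list. It holds for the non-exact $\mathrm{Vec}$-module category of $\Bbbk[x]/(x^2)$-modules, where $\Psi^{\rm ra}(\mathrm{id})=\Bbbk[x]/(x^2)$.

An invertible object is canonically identified with its double dual, by the unique isomorphism of trace $1$. So $R_D$ is an automorphism of the simple object $D\otimes D$. Define $\kappa(\mathcal C)\in\Bbbk^\times$ by
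$$R_D=\kappa(\mathcal C)\,\mathrm{id}_{D\otimes D}.$$

**Theorem 2.** *The scalar $\kappa(\mathcal C)$ is a root of unity and a Morita invariant. The following are equivalent.*

- (a) *Some module category satisfies the conditions of Theorem 1.*
- (b) *$\mathcal C$ is Morita equivalent to a unimodular category.*
- (c) *$\mathcal Z(\mathcal C)$ contains a Frobenius Lagrangian algebra.*
- (d) *$\kappa(\mathcal C)=1$.*

*If they hold and $D$ has order $n$, then $A=\bigoplus_{i=0}^{n-1}D^{\otimes i}$ has an algebra structure for which $\mathcal C_A$ is unimodular.*

*More generally, let $m\ge1$. Then $\mathcal C$ is Morita equivalent to a category whose distinguished invertible object has order dividing $m$ if and only if $\kappa(\mathcal C)^{m^2}=1$.*

**Corollary 3.** *Let $H$ be a finite-dimensional Hopf algebra with distinguished grouplike elements $\alpha\in H^*$ and $g\in H$. Then $\mathrm{Rep}(H)$ has a unimodular module category if and only if $\alpha(g)=1$.*

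Section 4 defines a monoid $L(\mathcal C)$ containing $r=(D,R)$, and a function $q:L(\mathcal C)\to\Bbbk^\times$ with $q(r)=\kappa(\mathcal C)$. By [S3], square roots of $r$ classify the ribbon structures of $\mathcal Z(\mathcal C)$.

**Theorem 4.**

- (a) *A pivotal $\mathcal C$ has an indecomposable pivotal unimodular module category if and only if $\kappa(\mathcal C)=1$ and $\dim D=1$.*
- (b) *$\mathcal C$ is Morita equivalent to a spherical category, in the sense of [DSPS1], if and only if $r$ has a square root $s$ with $q(s)=1$.*

Part (a) says exactly when the hypotheses of [Y, Theorem C] can be met. By [SY], it also says when $\mathcal Z(\mathcal C)$ has a symmetric Frobenius Lagrangian algebra.

## 2. Conventions and quoted facts

We write $XY$ for $X\otimes Y$ and suppress coherence constraints. Duals follow [EGNO], so $\mathrm{ev}_X:X^*X\to\mathbf 1$ and $\mathrm{coev}_X:\mathbf 1\to XX^*$. Put $T=(-)^{**}$. For a multitensor category $\mathcal E$, write $\mathbf 1=\bigoplus\mathbf 1_i$ with $\mathbf 1_i$ simple, and $\mathcal E_{ij}=\mathbf 1_i\mathcal E\mathbf 1_j$.

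**(F1)** [EGNO, Ch. 7], [DSPS2]. Every $\mathcal M$ is equivalent to the category $\mathcal C_A$ of right modules over an algebra $A$. The functor $Q\mapsto-\otimes_AQ$ identifies ${}_A\mathcal C_A$ with $\mathcal C^*_{\mathcal M}$. If $\mathcal M$ is exact, this is a finite multitensor category and consists of exact functors.

**(F2)** [CSZ, Theorem 7.1]. The module category $\mathcal C_A$ is exact if and only if $A$ has no nonzero nilpotent ideal. It is indecomposable and exact if $A$ is simple.

**(F3)** [S4, Theorem 1.2]. Suppose the Nakayama functor of $\mathcal M$ is an equivalence, that is, projective objects of $\mathcal M$ are injective. Then $\mathcal M\simeq\mathcal C_A$ for some Frobenius algebra $A$.

**(F4)** [S1]. A finite tensor category is unimodular if and only if the forgetful functor from its center has isomorphic left and right adjoints. For indecomposable exact $\mathcal M$, Schauenburg's equivalence identifies $\Psi$ with this forgetful functor for $\mathrm{Rex}_{\mathcal C}(\mathcal M)$; see [Y, §3.2].

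**(F5)** [FSS, §4], [FGJS, §4]. A finite multitensor category $\mathcal E$ has a distinguished invertible object $D_{\mathcal E}=\bigoplus_iD_{\mathcal E_{ii}}$ and a natural isomorphism $R_X:D_{\mathcal E}X\to T^2(X)D_{\mathcal E}$. It satisfies $R_{XY}=(\mathrm{id}\otimes R_Y)(R_X\otimes\mathrm{id})$ and restricts to the Radford isomorphism of each $\mathcal E_{ii}$.

Indeed, $R$ comes from the twisted bimodule structure of the Nakayama functor. That structure is built from Hom spaces and duality adjunctions, so it respects the decomposition into the $\mathcal E_{ij}$. We only need (F5) for Morita contexts, where it is the bicategorical Radford theorem of [FGJS].

For $h:NX\to TX$, define the partial trace
$$\operatorname{tr}(h)=\mathrm{ev}_{X^*}(h\otimes\mathrm{id})(\mathrm{id}_N\otimes\mathrm{coev}_X):N\to\mathbf 1.$$
For $X\in\mathcal E_{ij}$ and $p:X\to TX$, we regard $\operatorname{tr}(p)$ as a scalar in $\operatorname{End}(\mathbf 1_i)$. The zigzag identities give
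$$\operatorname{tr}\big(T(f)\,p\,f^{-1}\big)=\operatorname{tr}(p),\qquad \operatorname{tr}(p\otimes p')=\operatorname{tr}(p)\operatorname{tr}(p')\tag{1}$$
for an isomorphism $f$ and for $p':X'\to TX'$ with $X'\in\mathcal E_{jl}$.

**Lemma 2.1.** *Let $X=X_0\supset\dots\supset X_n=0$ in $\mathcal C$. If $h:NX\to TX$ maps each $NX_i$ into $TX_{i+1}$, then $\operatorname{tr}(h)=0$.*

*Proof.* This is the usual additivity of traces, with a parameter $N$. Suppose $Y\subset X$ and $h(NY)\subset TY$. Then $(h\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{coev}_X)$ lands in
$$K=\ker\big(TX\otimes X^*\to T(X/Y)\otimes Y^*\big)=TY\otimes X^*+TX\otimes(X/Y)^*.$$
The object $K$ maps to $TY\otimes Y^*$ and to $T(X/Y)\otimes(X/Y)^*$. On each of the two displayed terms, and hence on $K$, the morphism $\mathrm{ev}_{X^*}$ is the sum of the two resulting evaluations. So $\operatorname{tr}(h)$ is the sum of the traces of the maps induced on $Y$ and $X/Y$. Now use induction, noting that the maps induced on the $X_i/X_{i+1}$ vanish. ∎

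## 3. Proof of Theorem 1

Write $F=\Psi^{\rm ra}$.

**(a) implies (b) and (c).** Write $\mathcal M=\bigoplus\mathcal M_i$ with $\mathcal M_i$ indecomposable. Each $\mathcal M_i$ is unimodular by (F5). Since $\Psi=\bigoplus\Psi_i$ takes values in the diagonal components, $F(Q)=\bigoplus_i\Psi_i^{\rm ra}(Q_{ii})$, and likewise for the left adjoint. Thus (F4) gives (c).

The functor $Q\mapsto Q_{ii}$ is Frobenius monoidal, using the inclusion of and projection onto the summand $Q_{ii}Q'_{ii}$ of $(QQ')_{ii}$. Each $\Psi_i^{\rm ra}$ is Frobenius monoidal by [Y, Theorem A]. Composites and finite direct sums of Frobenius monoidal functors are Frobenius monoidal, so (b) holds.

**(b) implies (d).** An exact $Q$ has left dual $Q^{\rm la}$ in $\mathrm{Rex}_{\mathcal C}(\mathcal M)$. Frobenius monoidal functors preserve dual pairs [DP, Theorem 2]. The resulting isomorphisms are natural because evaluation is dinatural.

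**Each of (c) and (d) implies**
$$\operatorname{Hom}(Q,\Psi V)\cong\operatorname{Hom}(FQ,V),\quad\text{naturally in }V\text{ and in exact }Q.\tag{2}$$
For (c) this is clear. For (d), we have
$$\operatorname{Hom}(Q,\Psi V)\cong\operatorname{Hom}(\Psi(V^*),Q^{\rm la})\cong\operatorname{Hom}(V^*,F(Q^{\rm la}))\cong\operatorname{Hom}(V^*,F(Q)^*)\cong\operatorname{Hom}(FQ,V).$$

It remains to deduce (a) from (2). Write $\mathcal M=\mathcal C_A$ and work in $\mathcal B={}_A\mathcal C_A$. Here $\Psi V=VA$, with left action defined by the half-braiding. Formula (2) applies to $Q=A$, to the free bimodules $AWA$, and to their summands. In particular, it applies to all projective bimodules.

**Step 1: projective objects of $\mathcal M$ are injective.**

Let $V\ne0$ be injective in $\mathcal Z(\mathcal C)$. The exact functor $\operatorname{Hom}(-,V)^*$ is isomorphic to $\operatorname{Hom}(V',-)$ for some $V'$. For projective $Q\in\mathcal B$, formula (2) gives
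$$\operatorname{Hom}(Q,\Psi V)\cong\operatorname{Hom}(V',FQ)^*\cong\operatorname{Hom}(\Psi V',Q)^*.$$
Choose an epimorphism $Q_0\to\Psi V'$ with $Q_0$ projective. Write $\operatorname{Hom}(Q_0,-)^*\cong\operatorname{Hom}(-,I)$ with $I\in\mathcal B$ injective. We obtain surjections $\operatorname{Hom}(Q,I)\to\operatorname{Hom}(Q,\Psi V)$, natural in projective $Q$. They come from an epimorphism $I\to VA$.

The forgetful functor $\mathcal B\to\mathcal C_A$ has the exact left adjoint $A\otimes-$, so $I$ is injective in $\mathcal C_A$. The object $V$ is projective in $\mathcal C$ by [EGNO, 6.1.3, 6.1.16, 7.13.11], so $VA$ is projective in $\mathcal C_A$. Hence $VA$ is a summand of $I$ in $\mathcal C_A$, and is injective there.

Each functor $W\otimes-$ preserves injectives of $\mathcal C_A$, because it has an exact left adjoint. Every $N\in\mathcal C_A$ is a quotient of $NA$, hence of the injective module $(NV^*)(VA)$. Taking $N$ projective proves the claim.

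By (F3) we may now assume that $A$ is a Frobenius algebra. Let $m$ be its multiplication, $\lambda$ its Frobenius form, and $b=\lambda m$. Let $J$ be the largest nilpotent ideal of $A$, and let $\pi:AJA\to A$ be the multiplication map from the free bimodule on $J$. Its image is $J$.

**Step 2: $F(\pi)=0$.**

This is a categorical version of the classical fact that the radical annihilates the Higman ideal. Define isomorphisms $\theta:A\to A^*$ and $\nu:A\to TA$ by
$$b=\mathrm{ev}_A(\theta\otimes\mathrm{id})=\mathrm{ev}_{A^*}(\nu\otimes\theta),$$
and put $e=(\mathrm{id}\otimes\theta^{-1})\mathrm{coev}_A$.

The pair $(b,e)$ makes $A$ its own dual. This duality interchanges multiplication and comultiplication, so applying it twice returns the algebra $A$. The comparison of this double dual with $TA$ is the Nakayama isomorphism $\nu$. Therefore $\nu$ is an algebra isomorphism, and $\nu(J^i)=T(J^i)$ for all ideal powers $J^i$, where $J^0=A$.

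Let $N$ be a right $A$-module with action $\rho$. Since $(b\otimes\mathrm{id})(\mathrm{id}\otimes e)=\mathrm{id}$, every right $A$-linear map $f:N\to YA$ satisfies
$$f=\big(((\mathrm{id}_Y\otimes\lambda)f\rho)\otimes\mathrm{id}_A\big)(\mathrm{id}_N\otimes e).\tag{3}$$

Now let $N=\Psi V$ for an arbitrary $V$, and let $f:N\to AJA$ be a bimodule map. By adjunction and Yoneda's lemma, it suffices to show $\pi f=0$. Put
$$s=m\,(\mathrm{id}_{AJ}\otimes\lambda)\,f:N\to J,\qquad h=s\rho:NA\to A.$$
Then $s$ is left $A$-linear. By (3), $\pi f=m(h\otimes\mathrm{id})(\mathrm{id}\otimes e)$, so
$$\lambda\pi f=b(h\otimes\mathrm{id})(\mathrm{id}\otimes e)=\operatorname{tr}(\nu h).$$

By naturality of the half-braiding, the images $N\cdot J^i$ and $J^i\cdot N$ of the two actions both equal $V\otimes J^i$. Hence
$$h(N\otimes J^i)=s(J^i\cdot N)=J^i\cdot s(N)\subset J^{i+1}.$$
Lemma 2.1 gives $\lambda\pi f=0$. Applying (3) to $\pi f$, with $Y=\mathbf 1$, gives $\pi f=0$.

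**Step 3: conclusion.**

Take $V=\mathbf 1$ in (2), and let $\varepsilon:F(A)\to\mathbf 1$ correspond to $\mathrm{id}_A$. By naturality, $\pi$ corresponds to $\varepsilon F(\pi)=0$. So $\pi=0$ and $J=0$. By (F2), $\mathcal M$ is exact.

Now every $Q$ is exact, so (2) says that $F$ is left adjoint to $\Psi$. Restricting to diagonal components and using (F4), we see that each indecomposable summand of $\mathcal M$ is unimodular. By (F5), so is $\mathcal M$. ∎

## 4. Twisted lines and Morita invariance

Let $\mathcal E$ be a finite multitensor category. For invertible $\beta\in\mathcal E_{ii}$, let $c_\beta:\beta\to T\beta$ be the isomorphism of trace $1$. By (1), $c$ is natural for isomorphisms and $c_{\beta\gamma}=c_\beta\otimes c_\gamma$.

**From now on we identify $T^d\beta$ with $\beta$ by iterating $c$.** We do the same componentwise for sums $\bigoplus\beta_i$ with $\beta_i$ invertible in $\mathcal E_{ii}$.

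A *twisted line of degree $d\ge0$* is a pair $(\beta,j)$. Here $\beta=\bigoplus\beta_i$ is such a sum, and $j_X:\beta X\to T^d(X)\beta$ is a natural isomorphism that is *multiplicative*:
$$j_{XY}=(\mathrm{id}\otimes j_Y)(j_X\otimes\mathrm{id}).$$
For tensor categories and $d=1$, these are the pairs used in [S3]. Isomorphism classes of twisted lines form a monoid $L(\mathcal E)$. Degrees add, and
$$(\beta,j)(\beta',j')=\big(\beta\beta',\ (j_{T^{d'}X}\otimes\mathrm{id})(\mathrm{id}\otimes j'_X)\big).$$
Restriction $x\mapsto x_i$ is a homomorphism $L(\mathcal E)\to L(\mathcal E_{ii})$. By (F5), $r_{\mathcal E}=(D_{\mathcal E},R)$ is a twisted line of degree $2$ that restricts to $r_{\mathcal E_{ii}}$.

For a tensor category $\mathcal C$ and $x=(\beta,j)\in L(\mathcal C)$, define $q(x)$ by
$$j_\beta=q(x)\,\mathrm{id}_{\beta\beta}.$$
Thus $q(r_{\mathcal C})=\kappa(\mathcal C)$. Multiplicativity gives $j_{\mathbf 1}=\mathrm{id}$ and $j_{\beta^m}=q(x)^m\,\mathrm{id}$. The structure map of $x^m$ at $\beta^m$ is a composite of $m$ copies of the latter. Hence
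$$q(x^m)=q(x)^{m^2},\qquad\text{and}\qquad q(x)=1\ \text{ if }\beta\cong\mathbf 1.\tag{4}$$

**Lemma 4.1.** *Every twisted line in $\mathcal E$ satisfies $T(j_X)=j_{TX}$.*

*Proof.* More generally, let $G,G'$ be monoidal autoequivalences, and let $j_X:\beta G(X)\to G'(X)\beta$ be a natural multiplicative isomorphism. Choose a dual $(\bar\beta,\mathrm{ev},\mathrm{coev})$ of $\beta$, and put
$$\bar j_X=(\mathrm{ev}\otimes\mathrm{id})(\mathrm{id}\otimes j_X^{-1}\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{coev}):\bar\beta G'(X)\to G(X)\bar\beta.$$
This is again a natural multiplicative isomorphism.

Use $G(X^*)$ and $G'(X^*)$ as the duals of $G(X)$ and $G'(X)$. Naturality of $j$ at $\mathrm{ev}_X$ reads
$$(\mathrm{ev}_{G'X}\otimes\mathrm{id})(\mathrm{id}\otimes j_X)(j_{X^*}\otimes\mathrm{id})=\mathrm{id}_\beta\otimes\mathrm{ev}_{GX}.$$
By the zigzag identity,
$$j_{X^*}^{-1}=(\mathrm{ev}_{G'X}\otimes\mathrm{id})(\mathrm{id}\otimes j_X\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{coev}_{GX}).$$
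Substituting this into the definition of $\bar j_{X^*}$ gives $\bar j_{X^*}=(j_X)^*$.

Apply this identity a second time, to $\bar j$, choosing $(\beta,\mathrm{coev}^{-1},\mathrm{ev}^{-1})$ as the dual of $\bar\beta$. For this choice the zigzag identities give $\bar{\bar j}=j$, and so $(j_X)^{**}=j_{X^{**}}$. The comparison $\beta\to\beta^{**}$ belonging to this choice has trace $\mathrm{coev}^{-1}\circ\mathrm{coev}=\mathrm{id}$. It is therefore $c_\beta$, as required. ∎

**Proposition 4.2.** *If $x\in L(\mathcal E)$ and $\mathcal E_{12}\ne0$, then $q(x_1)=q(x_2)$.*

*Proof.* Let $x=(\beta,j)$ have degree $d$, and take $0\ne X\in\mathcal E_{12}$. Apply naturality of $j$ to the morphism $j_X:\beta_1X\to T^d(X)\beta_2$ itself:
$$\big(T^d(j_X)\otimes\mathrm{id}\big)\,j_{\beta_1X}=j_{T^d(X)\beta_2}\,(\mathrm{id}\otimes j_X).$$
Multiplicativity gives
$$j_{\beta_1X}=q(x_1)\,(\mathrm{id}\otimes j_X),\qquad j_{T^d(X)\beta_2}=q(x_2)\,(j_{T^dX}\otimes\mathrm{id}).$$
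By Lemma 4.1, $T^d(j_X)=j_{T^dX}$. So the two sides are $q(x_1)$ and $q(x_2)$ times the same isomorphism between nonzero objects. ∎

For an indecomposable exact $\mathcal M=\mathcal C_A$, define the *Morita context*
$$\mathcal E(\mathcal M)=\mathrm{Rex}_{\mathcal C}(\mathcal C\oplus\mathcal M)^{\rm rev}.$$
This is the finite multitensor category of bimodules over $\mathbf 1\oplus A$. It has $\mathcal E_{11}=\mathcal C$, $\mathcal E_{12}=\mathcal M$ and $\mathcal E_{22}={}_A\mathcal C_A=\mathcal C^*_{\mathcal M}$.

## 5. Trivializing a line, and proof of Theorem 2

By (4) and Proposition 4.2, the object underlying $x_2$ can be trivial only if $q(x_1)=1$. We prove a converse using the usual simple-current algebra.

**Proposition 5.1.** *Let $\beta\in\mathcal C$ be invertible of order $n$, and suppose it underlies a twisted line with $q=1$. Then $A=\bigoplus_{i=0}^{n-1}\beta^i$ has an algebra structure such that:*

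1. *$\mathcal M=\mathcal C_A$ is indecomposable and exact;*
2. *every $x=(\beta\oplus\beta',j)\in L(\mathcal E(\mathcal M))$ with $q(x_1)=1$ has $\beta'\cong\mathbf 1_2$.*

*Proof.* **The algebra.** Choose an isomorphism $t:\beta^n\to\mathbf 1$. For the given twisted line, $j_{\beta^n}=\mathrm{id}$, so naturality at $t$ gives
$$t\otimes\mathrm{id}_\beta=\mathrm{id}_\beta\otimes t.$$
Thus applying $t$ to $n$ consecutive factors of a power of $\beta$ gives a map independent of the factors chosen. Define the product on $\beta^a\beta^b$ to be the identity if $a+b<n$, and $t\otimes\mathrm{id}$ otherwise. This product is associative and unital.

The summands $\beta^i$ are pairwise non-isomorphic simple objects, and multiplication by $\beta$ permutes them transitively. So $A$ is simple as a right module, hence as an algebra. Now (F2) gives (1).

**A compatibility with double duals.** Let $X\in\mathcal E_{12}$ be the simple right module $A$, and let $\varphi:\beta X\to X$ be the isomorphism given by left multiplication. As objects of $\mathcal C$,
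$$XX^*\cong\underline{\operatorname{Hom}}(X,X)\cong A.$$
This object is semisimple and contains $\mathbf 1$ exactly once. Hence $\operatorname{Hom}(X,TX)\cong\operatorname{Hom}(XX^*,\mathbf 1)$ is one-dimensional. It is spanned by an isomorphism $p$, since $X$ and $TX$ are simple.

The trace of $p$ is a composite of two nonzero maps $\mathbf 1\to XX^*\to\mathbf 1$. Since $\mathbf 1$ has multiplicity one, $\operatorname{tr}(p)\ne0$. This is the argument of [EGNO, Proposition 4.8.4], and it works in every characteristic.

The morphism $T(\varphi)(c_\beta\otimes p)\varphi^{-1}$ is a multiple of $p$. By (1) it has the same nonzero trace, so it equals $p$. Let $p_d:X\to T^dX$ be the $d$-fold iterate of $p$. With our identification of $T^d\beta$ and $\beta$, we obtain
$$T^d(\varphi)\,(\mathrm{id}_\beta\otimes p_d)=p_d\,\varphi.\tag{5}$$

**Triviality of $\beta'$.** Let $x$ be as in statement 2, of degree $d$. Define the isomorphism
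$$\psi=(p_d^{-1}\otimes\mathrm{id})\,j_X\,\varphi^{-1}:X\to X\beta'.$$
Since $q(x_1)=1$, we have $j_{\beta X}=\mathrm{id}_\beta\otimes j_X$. So naturality of $j$ at $\varphi$ reads
$$\big(T^d(\varphi)\otimes\mathrm{id}\big)(\mathrm{id}_\beta\otimes j_X)=j_X(\mathrm{id}_\beta\otimes\varphi).$$
Substitute $j_X=(p_d\otimes\mathrm{id})\psi\varphi$ and use (5). Cancelling $p_d\otimes\mathrm{id}$ on the left and $\mathrm{id}_\beta\otimes\varphi$ on the right leaves
$$(\varphi\otimes\mathrm{id}_{\beta'})(\mathrm{id}_\beta\otimes\psi)=\psi\varphi.$$

Now $X\beta'=A\otimes_A\beta'$ is the right module underlying the bimodule $\beta'$, and $\varphi\otimes\mathrm{id}_{\beta'}$ is the left action of $\beta\subset A$ on it. Thus $\psi:A\to\beta'$ is an isomorphism of right modules that commutes with the left action of $\beta$. Since $\beta$ generates $A$, it is an isomorphism of bimodules. Hence $\beta'\cong A=\mathbf 1_2$. ∎

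**Proof of Theorem 2.** If $D$ has order $n$, then (4) gives $\kappa(\mathcal C)^{n^2}=q(r^n)=1$. Applying Proposition 4.2 to $r_{\mathcal E(\mathcal M)}$ gives $\kappa(\mathcal C)=\kappa(\mathcal C^*_{\mathcal M})$ for every indecomposable exact $\mathcal M$.

Write $D'$ for the distinguished invertible object of $\mathcal C^*_{\mathcal M}$. If $D'^{\,m}\cong\mathbf 1$, then (4) gives $\kappa(\mathcal C)^{m^2}=\kappa(\mathcal C^*_{\mathcal M})^{m^2}=1$.

Conversely, suppose $\kappa(\mathcal C)^{m^2}=1$. Then $q(r^m)=1$, so Proposition 5.1 applies to $\beta=D^m$ and produces a module category $\mathcal M$. Taking $x=r_{\mathcal E(\mathcal M)}^m$ shows $D'^{\,m}\cong\mathbf 1$.

The case $m=1$ gives (b)⇔(d) and the explicit module category. The equivalence (a)⇔(b) follows by passing to an indecomposable summand. The equivalence (b)⇔(c) is the result of [SY] quoted in Section 1. ∎

## 6. Proof of Theorem 4

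**Lemma 6.1.** *For $\mathcal E=\mathcal E(\mathcal M)$, restriction $L(\mathcal E)\to L(\mathcal C)$ is bijective.*

*Proof.* Put $\mathcal N=\mathbf 1_1\mathcal E=\mathcal C\oplus\mathcal M$. By construction, $W\mapsto-\otimes W$ is an equivalence $\mathcal E\to\mathrm{Rex}_{\mathcal C}(\mathcal N)$.

Let $(\beta_1,j)\in L(\mathcal C)$ have degree $d$, and put $\Phi=T^d$. The isomorphism $j$ makes $Y\mapsto\Phi^{-1}(\beta_1Y)$ a module autoequivalence of $\mathcal M$. Hence there are an invertible $\beta_2\in\mathcal E_{22}$ and natural isomorphisms
$$u_Y:\beta_1Y\to\Phi(Y)\beta_2,\qquad u_{ZY}=(\mathrm{id}\otimes u_Y)(j_Z\otimes\mathrm{id})\qquad(Z\in\mathcal C,\ Y\in\mathcal M).\tag{6}$$
The pair $(\beta_2,u)$ is unique up to isomorphism. Put $\beta=\beta_1\oplus\beta_2$, and extend $u$ to $\mathcal N$ by setting $u=j$ on $\mathcal C$.

For $W\in\mathcal E$, the maps
$$u_{YW}(u_Y^{-1}\otimes\mathrm{id}):\Phi(Y)\beta W\to\Phi(Y)\Phi(W)\beta$$
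form an isomorphism of module functors in the variable $\Phi(Y)\in\mathcal N$. They therefore equal $\mathrm{id}\otimes\hat j_W$ for a unique $\hat j_W:\beta W\to\Phi(W)\beta$. Uniqueness shows that $\hat j$ is natural and multiplicative. Taking $Y=\mathbf 1_1$ shows that $\hat j$ extends $u$. This proves surjectivity.

Any extension of $(\beta_1,j)$ restricts to a pair as in (6), and is determined by that pair through multiplicativity. This proves injectivity. ∎

**Proof of (a).** The pivotal structure is a twisted line $a$ of degree one with underlying object $\mathbf 1$. The product $ra$ has underlying object $D$. Its structure map is $R_{TX}(\mathrm{id}\otimes a_X)=(T^2(a_X)\otimes\mathrm{id})R_X$. Since $a_D=\dim(D)\,c_D$, we get
$$q(ra)=\kappa(\mathcal C)\dim D.$$

For an indecomposable exact $\mathcal M$, let $\tilde a$ be the extension of $a$ to $\mathcal E=\mathcal E(\mathcal M)$. By (6), $\tilde a_2$ has trivial underlying object exactly when there are natural isomorphisms $u_Y:Y\to TY$ on $\mathcal M$ with $u_{ZY}=a_Z\otimes u_Y$. The restriction $T|_{\mathcal M}$ is the relative Serre functor with its twisted module structure [FGJS, §4]. So such a $u$ is precisely a pivotal structure on $\mathcal M$.

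Consequently, $\mathcal M$ is pivotal and unimodular if and only if both $(r_{\mathcal E})_2$ and $(r_{\mathcal E}\tilde a)_2$ have trivial underlying object. By (4) and Proposition 4.2, this forces $q(r)=q(ra)=1$.

Conversely, if $q(r)=q(ra)=1$, take the $\mathcal M$ given by Proposition 5.1 for $\beta=D$. That proposition applies to both $r_{\mathcal E}$ and $r_{\mathcal E}\tilde a$, so $\mathcal M$ is pivotal and unimodular. ∎

**Proof of (b).** By definition, a spherical structure is a square root of $r$ with underlying object $\mathbf 1$. By (4), it has $q=1$.

Suppose $s^2=r_{\mathcal C}$ and $q(s)=1$. By Lemma 6.1, the extension $\tilde s$ to any $\mathcal E(\mathcal M)$ satisfies $\tilde s^2=r_{\mathcal E(\mathcal M)}$. So $\tilde s_2$ is a square root of $r_{\mathcal C^*_{\mathcal M}}$, and $q(\tilde s_2)=1$ by Proposition 4.2. Since Morita equivalence is symmetric, the existence of such a root is a Morita invariant. This proves necessity.

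For sufficiency, take the $\mathcal M$ that Proposition 5.1 attaches to the underlying object of $s$. Then $\tilde s_2$ is a spherical structure on $\mathcal C^*_{\mathcal M}$. ∎

## 7. Hopf algebras

Let $\Lambda$ be a nonzero left integral of $H$ and $\lambda$ a nonzero right cointegral. As in [Y, §4.2], define $\alpha$ and $g$ by $\Lambda h=\alpha(h)\Lambda$ and $h_{(1)}\lambda(h_{(2)})=\lambda(h)g$.

By the computation there, $D$ is the one-dimensional module $\alpha^{-1}$, and $R_X:DX\to T^2(X)D$ is the action of $g$ on $X$. On a one-dimensional module, $c$ is the usual identification with the double dual vector space. Therefore
$$\kappa(\mathrm{Rep}\,H)=\alpha(g)^{-1}.$$
Together with Theorem 2, this proves Corollary 3. ∎

Now let $G$ be a finite group and $H=B\#\Bbbk G$, where $B$ is a finite-dimensional connected graded Hopf algebra in Yetter–Drinfeld modules over $G$. The top component of $B$ is spanned by one element $t$. Suppose $t$ has $G$-degree $\gamma$ and that $G$ acts on it by the character $\chi$.

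Then $(\sum_{h\in G}h)t$ is a left integral, and the coefficient of $t\#1$ is a right cointegral. So $\alpha|_G=\chi^{-1}$ and $g=\gamma$, which gives
$$\kappa(\mathrm{Rep}\,H)=\chi(\gamma).$$
The following examples are in characteristic zero.

**Taft algebras.** For the Taft algebra $T(\omega)$, with $\omega$ of order $N$, we have $t=x^{N-1}$ and $\kappa=\omega^{(N-1)^2}=\omega$. This recovers [Y, Theorem E]. The least order of a distinguished invertible object in the Morita class is the least $m$ with $N\mid m^2$. A product $T(\omega_1)\otimes\dots\otimes T(\omega_k)$ has a unimodular module category if and only if $\omega_1\cdots\omega_k=1$.

**Small quantum Borel algebras.** Let $\mathfrak b$ be a Borel subalgebra of a simple Lie algebra, with short roots of square length $2$. Let $\zeta$ have odd order $\ell>1$, prime to $3$ in type $G_2$. For $u_\zeta(\mathfrak b)$, the element $t$ has weight $(\ell-1)2\rho$, so $\kappa=\zeta^{(2\rho,2\rho)}$. A unimodular module category thus exists if and only if $\ell\mid(2\rho,2\rho)$. For $\mathfrak{sl}_n$ this reads $\ell\mid n(n^2-1)/3$. It never holds for $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, and for $\mathfrak{sl}_4$ it holds exactly when $\ell=5$.

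**The condition $q(s)=1$ in Theorem 4(b) is needed.** For a Hopf algebra, a twisted line of degree $d$ is a pair $(\psi,z)$ of a character and a grouplike element such that
$$z\,\psi(y_{(1)})y_{(2)}=S^{2d}(y_{(1)})\psi(y_{(2)})\,z\quad\text{for all }y.$$
These pairs multiply componentwise, and $q(\psi,z)=\psi(z)$.

Let $H$ be generated by a grouplike element $h$ and an element $x$, with
$$h^8=1,\qquad x^2=0,\qquad hx=\mathrm i\,xh,\qquad \Delta x=x\otimes1+h^2\otimes x,$$
where $\mathrm i^2=-1$. Then $r=(\chi,h^2)$ with $\chi(h)=\mathrm i$, so $\kappa=-1$. The pair $(\psi,h)$ with $\psi(h)^2=\mathrm i$ is a square root of $r$.

Hence $\mathcal C=\mathrm{Rep}(H\otimes H)$ has $\kappa=1$, and its center is ribbon by [S3]. However, any square root $s=(\psi,z)$ of $r_{\mathcal C}$ has $z=h^a\otimes h^b$ with $a\equiv b\equiv1\pmod4$. So $q(s)^2=(\chi\otimes\chi)(z)=-1$. Thus $\mathcal C$ has a ribbon center and is Morita equivalent to a unimodular category, but it is not Morita equivalent to a spherical one.

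## References

- [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
- [DP] B. Day, C. Pastro, *Note on Frobenius monoidal functors*, New York J. Math. 14 (2008).
- [DSPS1] C. Douglas, C. Schommer-Pries, N. Snyder, *Dualizable tensor categories*, Mem. Amer. Math. Soc. 268 (2020).
- [DSPS2] C. Douglas, C. Schommer-Pries, N. Snyder, *The balanced tensor product of module categories*, Kyoto J. Math. 59 (2019).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *An analogue of Radford's $S^4$ formula for finite tensor categories*, Int. Math. Res. Not. (2004).
- [FGJS] J. Fuchs, C. Galindo, D. Jaklitsch, C. Schweigert, *Spherical Morita contexts and relative Serre functors*, arXiv:2207.07031.
- [FSS] J. Fuchs, G. Schaumann, C. Schweigert, *Eilenberg–Watts calculus for finite categories and a bimodule Radford $S^4$ theorem*, Trans. Amer. Math. Soc. 373 (2020).
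- [JY] D. Jaklitsch, H. Yadav, *$\otimes$-Frobenius functors and exact module categories*, arXiv:2501.16978.
- [S1] K. Shimizu, *On unimodular finite tensor categories*, arXiv:1402.3482.
- [S2] K. Shimizu, *Nakayama functor for monads on finite abelian categories*, preprint, 2022.
- [S3] K. Shimizu, *Ribbon structures of the Drinfeld center of a finite tensor category*, arXiv:1707.09691.
- [S4] K. Shimizu, *Quasi-Frobenius algebras in finite tensor categories*, arXiv:2402.02929.
- [SY] K. Shimizu, H. Yadav, *Lagrangian algebras and Brauer–Picard groupoids of finite tensor categories*, arXiv:2611.40776.
- [Y] H. Yadav, *On unimodular module categories*, arXiv:2302.06192.
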